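# Exact Minimax Rates for Bounded Nonparametric Interaction Models in Every Dimension via Deep Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression with $n$ observations and $d$ covariates when the regression function is bounded and is a sum of Hölder components, each involving at most $k$ covariates. For this model, Bhattacharya, Fan and Mukherjee proved that deep ReLU networks attain a rate polynomial in $d$, up to a factor $\log^{4.5}n$, provided that $d$ grows slowly. Under the same structural assumptions, and with no condition on $d$, we determine the minimax risk up to a constant factor for every fixed $k$. The logarithmic loss disappears, and the polynomial dependence on $d$ stops at an explicit threshold. Without any sparsity assumption, consistent estimation is possible if and only if $\log d=o(n)$. The rate is attained by least squares over a finite family of ReLU networks. Least squares over a full class of sparse networks attains it up to a factor $\log^4 n$.

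## 1 Introduction

Consider independent observations from the nonparametric regression model
$$Y_i=f_0(X_i)+\varepsilon_i,\qquad X_i\in[0,1]^d,\quad i=1,\dots,n .$$
Smoothness alone leads to rates that deteriorate quickly with $d$ (Stone, 1982). A classical remedy is the $k$-way interaction model of Stone (1994),
$$f_0(x)=\sum_{J\subset[d],\ 1\le |J|\le k}f_{0,J}(x_J). \tag{1.1}$$
A single $\beta_q$-smooth component of order $q$ can be estimated at the rate $r_q=n^{-2\beta_q/(2\beta_q+q)}$. For fixed $d$, deep neural networks (DNNs) exploit such structure up to logarithmic factors (Bauer and Kohler, 2019; Schmidt-Hieber, 2020). Nagler (2026) recently removed these factors for Hölder balls in fixed dimension.

Bhattacharya, Fan and Mukherjee (2023), henceforth BFM, let $d$ diverge. Their main theorem (Theorem 2.9 and Corollary 2.10 there) treats $k=2$ and assumes $\|f_0\|_\infty\le B$. It bounds the squared error of a network estimator by
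$$O_p\big((d\,r_1+d^2r_2)\log^{4.5}n\big), \tag{1.2}$$
provided that this quantity tends to zero. They ask whether the logarithm can be removed, and for larger $d$ they impose sparsity. Ferrere, Gamboa and Loubes (2026) obtain minimax rates for additive models with dependent designs, also under growth conditions on $d$.

Two lines of work suggest that the bound on $f_0$ matters. Raskutti, Wainwright and Yu (2012) showed that it allows faster rates in sparse additive models with $\Omega(\sqrt n)$ active components. For $k=1$ it acts as an $\ell_1$ constraint on the components; compare Yuan and Zhou (2016). On the Boolean cube, bounded low-degree functions are close to functions of few variables (Dinur et al., 2007). Eskenazis and Ivanisvili (2022) used the Bohnenblust–Hille inequality to learn them from $O(\log d)$ samples. See Eskenazis, Ivanisvili and Streck (2023) for their metric entropy, and Defant et al. (2026) for larger finite alphabets. In (1.1) the covariates are continuous, and the resolution at which they must be observed grows with $n$. To our knowledge, the resulting minimax rate has not been determined.

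**Contribution.**

- We find the minimax risk over the class considered by BFM, up to constants, for all $n$, all $d$ and every fixed $k$ (Theorems 2.7 and 2.10).
- We show that a DNN estimator attains it. The bound improves (1.2) by at least the factor $\log^{4.5}n$ throughout the range of BFM, and by a power of $n$ in the upper part of that range. It tends to zero whenever $\log d=o(n)$.
- We bound the number of covariates needed to approximate a function in the class (Theorem 2.4). We also prove an entropy bound that is precise enough to capture a *negative* power of $\log n$ in the rate (Theorem 2.6).

Section 2 states the results on approximation error (2.1), statistical error (2.2) and the lower bound (2.3). Section 3 concludes. Section 4 proves the approximation results, and the Appendix contains the remaining proofs.

## 2 Analysis of DNN in arbitrary dimension

We use Assumptions 2.1–2.3 of BFM, written for general $k$.

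**Assumption 2.1 (Design and noise).** The law $P$ of $X$ has a density on $[0,1]^d$ bounded by $p_{\max}$. The error is independent of $X$, and $\mathbb Ee^{t\varepsilon}\le e^{\sigma^2t^2/2}$ for all real $t$.

**Assumption 2.2 (Identifiability and boundedness).** In (1.1), $\int_0^1f_{0,J}\,dx_j=0$ for every $j\in J$. Moreover, $\|f_0\|_\infty\le B$.

**Assumption 2.3 (Smoothness).** If $|J|=q$, then $f_{0,J}$ has derivatives up to order $\lceil\beta_q\rceil-1$. Those of top order are Hölder with exponent $\beta_q-\lceil\beta_q\rceil+1$ and constant $L$.

Let $\mathcal F$ be the class defined by Assumptions 2.2 and 2.3. Let $\mathcal F_q\subset\mathcal F$ consist of the functions having only components of order $q$. We write $\|\cdot\|_2$ for the Lebesgue norm and $\|\cdot\|_P$ for the $L_2(P)$ norm. Distinct components are orthogonal under Lebesgue measure, and $\|\cdot\|_P^2\le p_{\max}\|\cdot\|_2^2$.

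Throughout, $n\ge3$ and $d\ge\max(k,2)$. Positive constants $c,C$ may change from line to line. They depend only on $k,\beta_1,\dots,\beta_k,L,B,\sigma,p_{\max}$.

Put
$$\kappa_q=\max_{0\le l\le q-1}\frac{l(q-l+1)}2,$$
so that $\kappa_1=0$, $\kappa_2=1$, $\kappa_3=2$, $\kappa_4=3$ and $\kappa_5=9/2$. Define
$$\psi_1=r_1^{1/2},\qquad \psi_q=\Big(\frac{r_q}{\log^qn}\Big)^{\frac1{q+1}}\ \ (q\ge2),\qquad \omega_q=\Big(\frac{\log d}{n}\Big)^{\frac{\beta_q}{2\beta_q+\kappa_q}},$$
and
$$R_q=\min\{d^qr_q,\ \psi_q+\omega_q\},\qquad R=\sum_{q=1}^kR_q. \tag{2.1}$$
Here $d^qr_q$ is the cost of estimating all components of order $q$. The term $\psi_q$ is the cost of the largest dense block of components compatible with boundedness. The term $\omega_q$ is the cost of locating the relevant covariates.

For $\gamma\ge2$ and a sufficiently large constant $C_*$, let $\mathcal N_\gamma$ consist of the functions $x\mapsto \mathrm{clip}_B(\Phi(x_V))$, where $\mathrm{clip}_B$ truncates to $[-B,B]$ and:

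- $V\subset[d]$ has at most $C_*nR\log n/\log d$ elements;
- $\Phi$ is a ReLU network of depth at most $C_*\log n$;
- $\Phi$ has at most $C_*nR\log^\gamma n$ hidden units and at most that many nonzero parameters, each bounded by $n^{C_*}$ in absolute value.

### 2.1 Approximation error

For $V\subset[d]$, let $f_V=\sum_{J\subset V}f_J$. This is the conditional expectation of $f$ given $x_V$ under Lebesgue measure. Hence $f\mapsto f_V$ maps $\mathcal F_q$ into itself.

**Theorem 2.4.** *For every $f\in\mathcal F_q$ and $\delta\in(0,1]$, there is $V\subset[d]$ with*
$$|V|\le C\delta^{-1-\kappa_q/\beta_q},\qquad \|f-f_V\|_2^2\le\delta .$$

Smoothness enters because some covariates can act as switches. If $l$ switches are read at resolution $1/m$, each of their $m^l$ cells may activate a different group of covariates. The exponent $\kappa_q$ comes from the worst choice of $l$.

**Theorem 2.5.** *There is a constant $\gamma_0\ge2$ such that, whenever $R\le1$, every $f\in\mathcal F$ satisfies*
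$$\inf_{\phi\in\mathcal N_{\gamma_0}}\|f-\phi\|_2^2\le CR,\qquad \inf_{\phi\in\mathcal N_{2}}\|f-\phi\|_2^2\le CR\log n .$$

### 2.2 Statistical error and main theorem

Let $H_q(\delta)$ be the logarithm of the least number of $\|\cdot\|_2$-balls of radius $\sqrt\delta$ that cover $\mathcal F_q$. Put
$$\mathcal E_q(z,\delta)=z^q(z^q/\delta)^{q/(2\beta_q)},\qquad S_1(\delta)=\frac1\delta,\qquad S_q(\delta)=\frac1{\delta\log(e/\delta)}\ \ (q\ge2).$$

**Theorem 2.6.** *For $\delta\in(0,1]$,*
$$H_q(\delta)\le C\min\Big\{\mathcal E_q(d,\delta),\ \ \mathcal E_q(S_q(\delta),\delta)+\delta^{-1-\kappa_q/\beta_q}\log d\Big\}.$$
*In particular, $H_q(R_q)\le CnR_q$ whenever $R_q\le1$.*

A least squares estimator over a class is any measurable minimizer of $\sum_i(Y_i-\phi(X_i))^2$ over that class.

**Theorem 2.7 (Main theorem).** *Suppose that Assumptions 2.1–2.3 hold and $R\le1$.*

*(a) There is a finite family $\mathcal G\subset\mathcal N_{\gamma_0}$, depending neither on the data nor on $P$, whose least squares estimator satisfies*
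$$\sup_{f_0\in\mathcal F}\mathbb E\|\hat f-f_0\|_P^2\le CR .$$

*(b) The least squares estimator over all of $\mathcal N_2$ satisfies the same bound with $CR\log^4n$ in place of $CR$.*

When $R>1$, the zero estimator has risk at most $B^2$, which is of optimal order by Theorem 2.10 below.

**Corollary 2.8.** *For $k=2$, the risk in Theorem 2.7(a) is at most a constant times*
$$\min\Big\{dn^{-\frac{2\beta_1}{2\beta_1+1}},\ n^{-\frac{\beta_1}{2\beta_1+1}}+\sqrt{\tfrac{\log d}{n}}\Big\}
+\min\Big\{d^2n^{-\frac{\beta_2}{\beta_2+1}},\ \frac{n^{-\frac{\beta_2}{3(\beta_2+1)}}}{(\log n)^{2/3}}+\Big(\frac{\log d}n\Big)^{\frac{\beta_2}{2\beta_2+1}}\Big\}.$$

For example, take $\beta_1=\beta_2=2$. The bound (1.2) requires $d=o(n^{1/3})$, and at $d=n^{3/10}$ it is $n^{-1/15}\log^{4.5}n$. Corollary 2.8 gives $n^{-2/9}(\log n)^{-2/3}$ at that point. It gives the same rate for all $d$ with $\log d\le n^{4/9}(\log n)^{-5/3}$.

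**Remark 2.9 (Heavy tails).** The bound $CR$ remains attainable if the noise satisfies only $\mathbb E[\varepsilon\mid X]=0$ and $\mathbb E[\varepsilon^2\mid X]\le\sigma^2$. One selects from the same family $\mathcal G$ by median-of-means comparisons; see Appendix A.2.

### 2.3 Minimax lower bound

**Theorem 2.10.** *If $X$ is uniform on $[0,1]^d$ and $\varepsilon\sim N(0,\sigma^2)$, then*
$$\inf_{\hat f}\sup_{f_0\in\mathcal F}\mathbb E\|\hat f-f_0\|_2^2\ge c\min(1,R).$$

Thus the minimax risk has exact order $\min(1,R)$. As $n\to\infty$, it tends to zero if and only if $\log d=o(n)$.

**Remark 2.11.** Theorem 2.12 of BFM states a lower bound of order $dr_1+d^2r_2$ under Assumptions 2.1–2.3. The alternatives in its proof are not required to satisfy $\|f_0\|_\infty\le B$, so that argument concerns the larger class without this bound. With $B$ fixed, the stated inequality fails for large $d$ within their range, as the example above shows.

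**Remark 2.12 (A design condition is necessary).** Let $k\ge2$ and $d\ge8n$. Take a Hadamard matrix of order $N\in[2n,4n]$ with rows $h_1,\dots,h_N$. Put $\xi_j=\cos\pi x_j$ and $\xi'_j=\cos\pi x_{N+j}$ for $j\le N$. For small $c$ and any signs $\zeta_t$, the function
$$cN^{-2}\sum_t\zeta_t\langle h_t,\xi\rangle\langle h_t,\xi'\rangle$$
belongs to $\mathcal F_2$, because $\sum_t\langle h_t,\xi\rangle^2\le N^2$. It equals $c\zeta_t$ at a point where $\xi=\xi'=h_t$. If the design is uniform on $N$ such points, at least half of them go unobserved. The minimax risk for this design is therefore at least $c^2/2$.

## 3 Conclusion

Boundedness of the regression function is a strong structural restriction when the dimension diverges. In interaction models it makes sparsity assumptions unnecessary, and it leads to the exact rate (2.1).

The results are statistical rather than computational. The family $\mathcal G$ is obtained from a covering argument, and the tuning uses the parameters of the class. We have not shown that least squares over a full network class avoids all logarithmic factors. We also keep $B$ and $k$ fixed and do not track how the constants depend on them.

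## 4 Proof of Theorems 2.4 and 2.5

When $q$ is fixed, we drop it from $\beta_q$ and $\kappa_q$. We use Bonami's inequality (O'Donnell, 2014, Chapter 9). If $Q$ is a polynomial of degree at most $q$ in independent random signs, then
$$(\mathbb E|Q|^p)^{1/p}\le(p-1)^{q/2}(\mathbb E|Q|^2)^{1/2}\ \ (p\ge2),\qquad (\mathbb E|Q|^2)^{1/2}\le C\,\mathbb E|Q|. \tag{4.1}$$
By Minkowski's and Hölder's inequalities, (4.1) also holds for coefficients in a Euclidean space.

**Step 1: (Decoupling).** Let $f\in\mathcal F_q$. For $\mathbf i\in[d]^q$ with distinct entries, let $f_{\mathbf i}$ be the component $f_{\{i_1,\dots,i_q\}}$ with its arguments ordered as in $\mathbf i$. Put $f_{\mathbf i}=0$ for all other $\mathbf i$.

**Lemma 4.1.** *(i) $\mathcal F\subset C(\mathcal F_1+\dots+\mathcal F_k)$.*

*(ii) If $f\in\mathcal F_q$ and the signed measures $\mu^t_j$ on $[0,1]$ have total variation at most 1, then*
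$$\Big|\sum_{\mathbf i\in[d]^q}\int f_{\mathbf i}\,d\mu^1_{i_1}\cdots d\mu^q_{i_q}\Big|\le C .$$

*Proof.* (i) Write $f=\sum_qf^{(q)}$, grouping the components by order. Keep each coordinate of $x$ with probability $\rho$, and otherwise resample it uniformly. The mean of $f$ at the resulting point is $\sum_q\rho^qf^{(q)}(x)$. This polynomial in $\rho$ is bounded by $B$ on $[0,1]$, so its coefficients are bounded by $C$.

(ii) For $\mu=(\mu_j)_{j\le d}$, let $\Pi(\mu)=\sum_J\int f_J\,d\bigotimes_{j\in J}\mu_j$. For probability measures, $\Pi(\mu)=\int f\,d\bigotimes_j\mu_j$, so $|\Pi(\mu)|\le B$. Adding a multiple of Lebesgue measure to any $\mu_j$ leaves $\Pi$ unchanged. The bound therefore extends to nonnegative measures of mass at most 1. By polarization, the sum in the statement equals
$$\sum_{I\subset[q]}(-1)^{q-|I|}\,\Pi\Big(\sum_{t\in I}\mu^t\Big).$$
For nonnegative measures this is at most $2^qq^qB$ in absolute value. The Jordan decomposition gives the general case. ∎

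**Step 2: (Coefficient arrays).** We use the basis of Alpert (1993). Choose an orthonormal basis of the polynomials of degree less than $\beta$ on $[0,1]$. Complete it to an orthonormal basis of the functions that are such polynomials on each half of $[0,1]$, and call the added functions wavelets. Extend all these functions by zero.

For such a function $h$, a level $m\in\{1,2,4,\dots\}$ and $u\in[m]$, put $h_{m,u}(x)=m^{1/2}h(mx-u+1)$. A *type* is a tuple $e=(h^1,\dots,h^q)$, required to contain a wavelet when $m\ge2$. The products $\bigotimes_th^t_{m,u_t}$ form an orthonormal basis of $L_2([0,1]^q)$.

Let $\theta(f)$ be the sequence of all numbers $(q!)^{-1/2}\langle f_{\mathbf i},\bigotimes_th^t_{m,u_t}\rangle$. Then $\theta$ is a linear isometry into $\ell_2$. For a small constant $c_0\le1$, define
$$A^{m,e}_{\mathbf i}(\mathbf u)=c_0m^{q/2}\theta(f)_{m,e,\mathbf i,\mathbf u}.$$
For an array $A$ at level $m$, write $\|A\|^2=m^{-q}\sum_{\mathbf i,\mathbf u}A_{\mathbf i}(\mathbf u)^2$. Then
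$$\|f\|_2^2=c_0^{-2}\sum_{m,e}\|A^{m,e}\|^2 .$$
The *mass* of a set of entries is its contribution to $\|A\|^2$. A *slice* is a set of entries of the form $\{i_t=j\}$, and $t$ is its *mode*.

For $U=(U^t_j)\in[m]^{q\times d}$, put $A[U]_{\mathbf i}=A_{\mathbf i}(U^1_{i_1},\dots,U^q_{i_q})$. Let $\mathcal T_m$ be the set of arrays whose entries are bounded by $m^{-\beta}$ and which satisfy
$$\Big|\sum_{\mathbf i}A[U]_{\mathbf i}\,\xi^1_{i_1}\cdots\xi^q_{i_q}\Big|\le1\quad\text{for all }U\text{ and all }\xi\in[-1,1]^{q\times d}. \tag{4.2}$$
Multiplying a slice by a number in $[0,1]$ preserves $\mathcal T_m$.

If $c_0$ is small, every $A^{m,e}$ belongs to $\mathcal T_m$. Indeed, the measure $m^{1/2}h_{m,u}\,dx$ has total variation at most 1, so Lemma 4.1 gives (4.2). This also bounds the entries when $m=1$. For $m\ge2$ the basis functions annihilate polynomials of degree less than $\beta$, and Taylor's theorem bounds the entries by $m^{-\beta}$.

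Fix $A\in\mathcal T_m$ and $U$. Write $\alpha=A[U]$ and $w^t_j=(\sum_{\mathbf i:i_t=j}\alpha_{\mathbf i}^2)^{1/2}$. In (4.2), take random signs in every mode except $t$, and optimize over $\xi^t$. By (4.1),
$$\sum_jw^t_j\le C_0 . \tag{4.3}$$
This is the mixed-norm inequality of Littlewood (1930) and Bohnenblust and Hille (1931). For $\eta>0$, the sets $K_t=\{j:w^t_j>\eta\}$ therefore satisfy
$$|K_t|\le C_0/\eta,\qquad \sum_{j\notin K_t}(w_j^t)^2\le C_0\eta . \tag{4.4}$$
Consequently $\sum_{\mathbf i}\min(\alpha_{\mathbf i}^2,b^2)\le qC_0\eta+(C_0/\eta)^qb^2$ for every $b>0$. Taking $\eta=b^{2/(q+1)}$ and averaging over $U$ gives
$$m^{-q}\sum_{\mathbf i,\mathbf u}\min\{A_{\mathbf i}(\mathbf u)^2,b^2\}\le C\min\{d^qb^2,\ b^{2/(q+1)}\}. \tag{4.5}$$

**Step 3: (Influential covariates).** The sets $K_t$ depend on $U$. To obtain sets that do not, define
$$I^t_j=\max_{u\in[m]}\ m^{-(q-1)}\sum_{\mathbf i:\,i_t=j}\ \sum_{\mathbf u:\,u_t=u}A_{\mathbf i}(\mathbf u)^2 .$$
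This is at least the mass of the slice $\{i_t=j\}$.

**Lemma 4.2.** *For $A\in\mathcal T_m$, $t\in[q]$ and $\tau>0$,*
$$\sum_j\min(I^t_j,\tau)\le C\eta,\qquad\text{where }\ \eta=\eta(m,\tau)=\max_{0\le l\le q-1}\min\big\{(m^l\tau)^{1/2},\ m^{-2\beta/(q-l+1)}\big\}.$$

*Proof.* Take $t=1$ and write $I_j=I^1_j$. After scaling down slices, we may assume that $I_j\le\tau$ for all $j$, and we must bound $\sum_jI_j$.

Let $U^1_j$ attain the maximum in the definition of $I_j$. Let all other entries of $U$ be independent and uniform. Then $I_j=\mathbb E(w^1_j)^2$. With $K_t$ as in (4.4), set
$$Z_j=\sum_{\mathbf i\in\{j\}\times K_2\times\dots\times K_q}\alpha_{\mathbf i}^2\le (w_j^1)^2 .$$
For any $\Lambda>0$ we have $Z_j\le\Lambda\eta\sqrt{Z_j}+Z_j^2/(\Lambda\eta)^2$. Thus (4.3) and (4.4) give
$$\sum_jI_j\le(q+\Lambda)C_0\eta+(\Lambda\eta)^{-2}\sum_j\mathbb EZ_j^2 . \tag{4.6}$$

Expand $Z_j^2$ as a sum over pairs $(\mathbf i,\mathbf i')$. Group the pairs by the set of modes $t\ge2$ in which $i_t=i'_t$. Consider one group, with $l$ such modes. Its contribution to $\mathbb EZ_j^2$ has two upper bounds.

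- Each $\mathbf i$ has at most $(C_0/\eta)^{q-1-l}$ partners $\mathbf i'$. The contribution is therefore at most $m^{-2\beta}(C_0/\eta)^{q-1-l}I_j$.
- The variables $\alpha_{\mathbf i}$ and $\alpha_{\mathbf i'}$ share exactly $l$ uniform random entries of $U$. Hence $\mathbb E\alpha_{\mathbf i}^2\alpha_{\mathbf i'}^2\le m^l\,\mathbb E\alpha_{\mathbf i}^2\,\mathbb E\alpha_{\mathbf i'}^2$. Dropping the restriction to the sets $K_t$, the contribution is at most $m^lI_j^2\le m^l\tau I_j$.

By the definition of $\eta$, either $m^{-2\beta}\le\eta^{q-l+1}$ or $m^l\tau\le\eta^2$. It follows that $\mathbb EZ_j^2\le C_1\eta^2I_j$. Take $\Lambda^2=2C_1$ and move the last term of (4.6) to the left side. ∎

**Step 4: (Proof of Theorem 2.4).** For $q=1$, Lemma 4.1 with signed point masses gives $\sum_j\|f_j\|_\infty\le C$. It suffices to keep the indices with $\|f_j\|_\infty>\delta/C$.

Let $q\ge2$ and $\tau=\delta^{2+\kappa/\beta}$. Let $V$ contain every $j$ for which $I^t_j>\tau$ in some array $A^{m,e}$ and some mode $t$. Lemma 4.2 yields
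$$\tau|V|+\|f-f_V\|_2^2\le C\sum_m\eta(m,\tau).$$
Bound the maximum over $l$ by a sum. For each $l$, split the sum over dyadic $m$ at $m_l=\delta^{-(q-l+1)/(2\beta)}$.

The levels above $m_l$ contribute at most $C\delta$. For $l\ge1$, the remaining levels contribute at most $C(m_l^l\tau)^{1/2}\le C\delta$, by the definition of $\kappa$. For $l=0$, they contribute at most $C\tau^{1/2}\log(e/\delta)\le C\delta$, because $\kappa>0$. Hence $|V|\le C\delta/\tau$ and $\|f-f_V\|_2^2\le C\delta$. Rescaling $\delta$ finishes the proof. ∎

**Step 5: (Proof of Theorem 2.5).** By Lemma 4.1(i), it suffices to approximate each $f\in\mathcal F_q$ by an unclipped network. We then add a bounded multiple of each of the $k$ networks and clip the sum.

If $R_q=d^qr_q$, then $d\le nR_q\le n$, and we take $V=[d]$. Otherwise $R_q\ge\omega_q$, and Theorem 2.4 with $\delta=R_q$ gives $|V|\le CnR_q/\log d$. In both cases $V$ has admissible size, and we may replace $f$ by $f_V$.

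Expand each $f_J$ in the basis of Step 2, and retain the coefficients whose square exceeds $1/T$. Apply (4.5) with $b^2=\min(m^{-2\beta},m^q/T)$ and sum the resulting geometric series over $m$. The coefficients $\vartheta$ then satisfy
$$\sum_\vartheta\min(\vartheta^2,1/T)\le C\bar R(T),\qquad \bar R(T)=\min\Big\{d^qT^{-\frac{2\beta}{2\beta+q}},\ T^{-\frac{2\beta}{(q+1)(2\beta+q)}}\Big\}.$$
So at most $CT\bar R(T)$ coefficients are retained, all at levels $m\le CT$. The squares of the discarded ones sum to at most $C\bar R(T)$.

In each retained term, replace every factor $h_{m,u}$ by $h_{m,u}-\int h_{m,u}$. This is the orthogonal projection onto functions with zero marginals, and it plays the role of the debiasing step of BFM. It fixes $f_J$ and makes the errors for different $J$ orthogonal. The total squared error is therefore at most $C\bar R(T)$.

For $T=n$ we have $\bar R(T)\le R_q\log n$. For $T=n\log^{\gamma_1}n$, with $\gamma_1=\max_qq(2\beta_q+q)/(2\beta_q)$, we have $\bar R(T)\le R_q$.

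Each retained term is a product of $q$ univariate piecewise polynomials. These have boundedly many pieces, bounded degree, and coefficients at most $n^C$. A ReLU network of bounded width, bounded weights and depth $O(\log(1/\eta))$ multiplies two numbers in $[0,1]$ with error at most $\eta$ (Yarotsky, 2017; Schmidt-Hieber, 2020). Indicators of intervals are approximated in $L_2$ by steep trapezoids. After rescaling, each term can thus be approximated in $L_2$ to any prescribed accuracy $n^{-C'}$. This takes a network of bounded width and depth $O(\log n)$, with parameters polynomially bounded in $n$.

Run these networks in parallel and add their outputs. For large $C'$, the extra squared error is at most $1/n\le R$. The size is $O(T\bar R(T)\log n)$. The two choices of $T$ give the two claims, with $\gamma_0=\gamma_1+1$. ∎

## Appendix A: Proofs

### A.1 Proof of Theorem 2.6

The main step is to show that a sub-Gaussian random element of $\mathcal F_q$ is small. A Bayesian argument then converts this into an entropy bound. See Zadik (2026) for a related use of Bayesian estimation in a Gaussian channel, and Yang and Barron (1999) for the relation between local and global entropy.

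We need the Sudakov minoration for Bernoulli processes (Talagrand, 2021, Chapter 6). Suppose that $v_1,\dots,v_N$ are at mutual Euclidean distance at least $\rho$ and have all coordinates bounded by $\lambda$. Then, for independent random signs $\xi$,
$$\mathbb E\max_i\langle v_i,\xi\rangle\ge c\min\{\rho\sqrt{\log N},\ \rho^2/\lambda\}. \tag{A.1}$$

Write $\psi(T)=(T^{-2\beta/(2\beta+q)}\log^{-q}T)^{1/(q+1)}$.

**Proposition A.1.** *Let $q\ge2$, let $T$ exceed a sufficiently large constant, and let $d\le T$. Suppose that a finitely valued random element $D$ of $\mathcal F_q$ satisfies*
$$\mathbb Ee^{\langle g,\theta(D)\rangle}\le e^{|g|^2/(2T)}\qquad\text{for all }g\in\ell_2 .$$
*Then $\mathbb E\|D\|_2^2\le C_2\psi(T)$.*

*Proof.* Fix a level and a type, and let $A=A^{m,e}\in\mathcal T_m$ be the array of $D$. Put
$$a=m^{-\beta},\qquad \nu^2=m^q/T,\qquad b=\min(a,\nu),\qquad m_*=T^{1/(2\beta+q)} .$$
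Every linear form in the entries of $A$ with a unit coefficient vector is sub-Gaussian with variance proxy $\nu^2$. Also, $b$ equals $m_*^{-\beta}$ at $m=m_*$ and decays geometrically along dyadic levels on both sides of $m_*$.

We have $\mathbb E\max_{\mathbf i,\mathbf u}A_{\mathbf i}(\mathbf u)^2\le Cb^2\log T$. For $m\le m_*$ this is the sub-Gaussian maximal inequality, and for $m>m_*$ it follows from the bound $a$ on the entries. By (4.5) and Jensen's inequality,
$$\mathbb E\|A\|^2\le C(b^2\log T)^{1/(q+1)}.$$
Let $\Gamma=(q+1)/\min(2\beta,q)$. The levels with $|\log(m/m_*)|>\Gamma\log\log T$ then contribute at most $C\psi(T)$ in total.

For each remaining level we prove
$$\mathbb E\|A\|^2\le C\delta,\qquad\text{where }\delta=(b^2/\log^qT)^{1/(q+1)}. \tag{A.2}$$
Summing (A.2) over levels will complete the proof. Write $x\lessapprox y$ for $x\le(\log T)^Cy$. At these levels,
$$a^2\lessapprox\delta^{q+1},\qquad\nu^2\lessapprox\delta^{q+1},\qquad T^{-1}\le\delta\le T^{-c},\qquad T^c\le m\le T .$$

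**Step 1: (A first block).** For large $T$ we have $\eta(m,\delta^2)\le\max(\delta,a^{2/q})=\delta$. By Lemma 4.2, each set $V_t=\{j:I_j^t>\delta^2\}$ has at most $s=\lceil C/\delta\rceil$ elements. The mass outside $V_1\times\dots\times V_q$ is at most $C\delta$. Let $A'\in\mathcal T_m$ be the restriction of $A$ to this block.

For $j\in V_1$, cells $U^2,\dots,U^q$ and signs $\xi^3,\dots,\xi^q$, define a matrix $M_j$ by
$$(M_j)_{u,i}=\sum_{i_3\in V_3,\dots,i_q\in V_q}A_{j,i,i_3,\dots,i_q}(u,U^2_i,U^3_{i_3},\dots,U^q_{i_q})\,\xi^3_{i_3}\cdots\xi^q_{i_q},\qquad u\in[m],\ i\in V_2 .$$
For $q=2$ this is simply $A_{j,i}(u,U_i^2)$. Optimizing (4.2) for $A'$ over $U^1$ and $\xi^1$ gives
$$\sum_{j\in V_1}\|M_j\xi^2\|_\infty\le1 . \tag{A.3}$$

**Step 2: (Operator norms).** Consider any deterministic choice of $j$, of sets $V_2,\dots,V_q$ of size at most $s$, and of cells and signs on these sets. There are at most $e^{Cs\log T}$ such choices. For each of them and for unit vectors $y,z$, the variable $y^\top M_jz$ is sub-Gaussian with variance proxy $\nu^2s^{q-2}$.

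Take a union bound over these choices and over $1/4$-nets of the two spheres. With probability at least $1-1/T$, all these matrices satisfy
$$\|M_j\|_{\rm op}^2\le C\nu^2s^{q-2}(m+s\log T)\lessapprox m\delta^2(\delta+1/m).$$
In particular,
$$\|M_j\|_{\rm op}^2\le m\delta^2T^{-c}. \tag{A.4}$$
We may require this simultaneously for all orderings of the modes. Call the resulting event $\Omega$.

**Step 3: (The logarithmic gain).** Fix a realization of $A$ in $\Omega$. Now let the cells and signs be independent and uniform. Let $\mu_j$ be the mass of the slice $\{i_1=j\}$ of $A'$. We claim that
$$\mu_j\ge\delta^2\quad\Longrightarrow\quad\mathbb E\|M_j\xi^2\|_\infty\ge c\sqrt{\mu_j\log T}. \tag{A.5}$$

Put $\rho^2=\|M_j\|_F^2/m$. Its mean over the signs is
$$Q=\sum_{\mathbf i:\,i_1=j}Q_{\mathbf i},\qquad Q_{\mathbf i}=\frac1m\sum_uA'_{\mathbf i}(u,U^2_{i_2},\dots,U^q_{i_q})^2\le a^2,$$
and $\mathbb EQ=\mu_j$. Each $Q_{\mathbf i}$ is independent of $Q_{\mathbf i'}$ for all but at most $qs^{q-2}$ indices $\mathbf i'$ in the block. Since $s^{q-2}a^2\lessapprox\delta^3$,
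$$\mathbb EQ^2\le\mu_j^2+qs^{q-2}a^2\mu_j\le2\mu_j^2 .$$
By (4.1), $\mathbb E\rho^4\le C\mu_j^2$. The Paley–Zygmund inequality gives $\mathbb P(\rho^2\ge\mu_j/2)\ge c$.

Given the cells, each entry of $M_j$ is a polynomial in the signs with $L_2$ norm at most $as^{(q-2)/2}\lessapprox\delta^{3/2}$. By (4.1) with $p=\log T$, the largest entry in absolute value has expectation $\lessapprox\delta^{3/2}$. So, with probability bounded below, $\rho^2\ge\mu_j/2$ and all entries are bounded by $\delta^{5/4}$. This event is independent of $\xi^2$.

On this event, take a maximal $\rho/2$-separated set of rows of $M_j$, and let $N$ be its size. Projecting all rows onto its span shows that
$$m\rho^2\le N\|M_j\|_{\rm op}^2+m\rho^2/4 .$$
By (A.4), $N\ge\frac38T^c$. Moreover, $\rho\delta^{-5/4}\ge\delta^{-1/4}/\sqrt2\ge\sqrt{\log T}$. Thus (A.1) gives $\mathbb E_{\xi^2}\|M_j\xi^2\|_\infty\ge c\rho\sqrt{\log T}$, which proves (A.5).

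**Step 4: (A smaller block).** Combining (A.3) and (A.5),
$$\sum_{j:\,\mu_j\ge\delta^2}\sqrt{\mu_j}\le C/\sqrt{\log T}.$$
Therefore $W_1=\{j\in V_1:\mu_j>\delta^2\log T\}$ has at most $S=\lceil C/(\delta\log T)\rceil$ elements, and
$$\sum_{j\in V_1\setminus W_1}\mu_j\le s\delta^2+\delta\sqrt{\log T}\cdot\frac C{\sqrt{\log T}}\le C\delta .$$
The same argument applies in every mode. On $\Omega$ we obtain
$$\|A\|^2\le C\delta+\max_W\|A_W\|^2,$$
where $A_W$ is the restriction of $A$ to a product $W$ of $q$ sets of size at most $S$.

This maximum is at most $S^qa^2$. There are at most $(d+1)^{qS}$ such products, and each unit sphere involved has a $1/2$-net of size at most $5^{(Sm)^q}$. Sub-Gaussianity therefore also gives
$$\mathbb E\max_W\|A_W\|^2\le Cm^{-q}\nu^2\big((Sm)^q+S\log T\big)\le CS^q\nu^2 .$$
The expected maximum is thus at most $CS^qb^2\le C\delta$. Finally, $\|A\|^2\le C$ always, by (4.5), and $\mathbb P(\Omega^c)\le1/T\le\delta$. This proves (A.2). ∎

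We now prove Theorem 2.6. By Lemma 4.1, the components of functions in $\mathcal F_q$ are uniformly bounded. A bounded Hölder ball on $[0,1]^q$ has entropy at most $C\eta^{-q/\beta}$ at radius $\eta\le1$ (Kolmogorov and Tikhomirov, 1959). Cover each component at radius $(\delta/d^q)^{1/2}$, using centers with zero marginals. Orthogonality gives $H_q(\delta)\le C\mathcal E_q(d,\delta)$.

Applying Theorem 2.4 first, we also get
$$H_q(\delta)\le CN_\delta\log d+C\mathcal E_q(N_\delta,\delta),\qquad N_\delta=\delta^{-1-\kappa/\beta}.$$
This proves the second bound of the theorem when $q=1$. For $q\ge2$, it proves that bound whenever $\delta$ exceeds a fixed small constant $\delta_0$.

Let $q\ge2$ and $\delta=\epsilon^2\le\delta_0$. Take an $\epsilon$-separated set of $M$ points of $\mathcal F_q$ contained in a ball of radius $2\epsilon$. By Theorem 2.4, each point $f$ is within $\epsilon/4$ of some $f_V$ with $|V|\le CN_\delta$. A fraction at least $(d+1)^{-CN_\delta}$ of the points share the same $V$. Their projections form an $\epsilon/2$-separated set $\mathcal P\subset\mathcal F_q$ of diameter at most $4\epsilon$.

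Choose $T$ with $C_2\psi(T)=\delta/32$. Then $T\delta\le C\mathcal E_q(S_q(\delta),\delta)$. Also $|V|\le T$ for small $\delta_0$, because $1+\kappa/\beta<(q+1)(1+q/(2\beta))$.

Let $\Theta$ be uniform on $\mathcal P$, let $Z$ be a standard Gaussian vector in the span of $\mathcal P$, and put $Y=\Theta+T^{-1/2}Z$. Draw $\Theta'$ from the posterior of $\Theta$ given $Y$, conditionally independently of $\Theta$. The pair $(\Theta',Y)$ has the same law as $(\Theta,Y)$. Hence $Z'=T^{1/2}(Y-\Theta')$ is also standard Gaussian.

The class $\mathcal F_q$ is convex and symmetric, so
$$D=\frac{\Theta-\Theta'}2=\frac{Z'-Z}{2\sqrt T}$$
takes values in $\mathcal F_q$. It depends only on the coordinates in $V$. By convexity of the exponential, it satisfies the hypothesis of Proposition A.1. Therefore
$$\frac\delta{16}\,\mathbb P(\Theta\ne\Theta')\le\mathbb E\|D\|_2^2\le\frac\delta{32}.$$
So $\Theta'$ recovers $\Theta$ with probability at least $1/2$. The mutual information between $\Theta$ and $Y$ is at most $T(4\epsilon)^2/2$. Fano's inequality gives $\log|\mathcal P|\le16T\delta+2\log2$, and hence
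$$\log M\le C\big(\mathcal E_q(S_q(\delta),\delta)+N_\delta\log d\big).$$

Cover a maximal $\epsilon$-separated subset of $\mathcal F_q$ by $e^{H_q(4\delta)}$ balls of radius $2\epsilon$. This shows that $H_q(\delta)-H_q(4\delta)$ is at most the right side of the last display. Summing over $\delta,4\delta,\dots$ up to $\delta_0$ gives a geometrically decreasing series, and the entropy bound follows.

For the last assertion, note that $\mathcal E_q(z,\delta)\le Cn\delta$ whenever $z^qr_q\le C\delta$. This condition holds for $z=d$ and $\delta=d^qr_q$. It also holds for $z=S_q(\delta)$ and $\delta\ge\psi_q$. Finally, $N_\delta\log d\le n\delta$ whenever $\delta\ge\omega_q$. ∎

### A.2 Proof of Theorem 2.7 and Remark 2.9

We use the following standard oracle inequality.

**Lemma A.2.** *Let $\mathcal G$ be a finite class of functions bounded by $B$. If $\hat g\in\mathcal G$ minimizes the mean squared residual over $\mathcal G$ up to an error $\Delta\ge0$, then*
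$$\mathbb E\|\hat g-f_0\|_P^2\le4\min_{g\in\mathcal G}\|g-f_0\|_P^2+4\,\mathbb E\Delta+C\,\frac{\log|\mathcal G|}n .$$

*Proof.* Put $h=g-f_0$ and $Z_g=h(X)^2-2\varepsilon h(X)$. Let $\bar Z_g$ be the sample mean of $Z_g$. For $\lambda=\min\{1/(4\sigma^2),1/(2B^2)\}$,
$$\mathbb Ee^{-\lambda Z_g}\le\mathbb Ee^{-\lambda h(X)^2/2}\le e^{-\lambda\|h\|_P^2/4}.$$
Jensen's inequality gives $\mathbb E\max_g(\|g-f_0\|_P^2/4-\bar Z_g)\le\log|\mathcal G|/(\lambda n)$. It remains to note that $\mathbb E\bar Z_{\hat g}\le\min_g\|g-f_0\|_P^2+\mathbb E\Delta$. ∎

*Part (a).* By Lemma 4.1(i) and Theorem 2.6, $\mathcal F$ has a net of radius $C\sqrt R$ with at most $e^{CnR}$ elements. We may take these elements in $\mathcal F$. Replace each by a network from Theorem 2.5, and call the resulting family $\mathcal G$. Lemma A.2 gives the claim.

*Part (b).* Let $W=C_*nR\log^2n$. For $\mathcal N_2$, the logarithm of the number of input sets is at most $CnR\log n$. The logarithm of the number of architectures and patterns of nonzero parameters is at most $CW\log n$. Changing each nonzero parameter by at most $\eta\le1$ changes the output by at most $\eta\,n^{C\log n}$.

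Hence $\mathcal N_2$ contains a $1/n$-net in the supremum norm whose cardinality has logarithm at most $CW\log^2n\le CnR\log^4n$. The net point closest to the least squares estimator is an approximate minimizer over the net, with $\mathbb E\Delta\le C/n$. Apply Lemma A.2 and Theorem 2.5. ∎

*Proof of Remark 2.9.* We follow the tournament approach of Lugosi and Mendelson (2020). Let $b=\lceil C(\log|\mathcal G|+\log n)\rceil\le C'nR$. If $b>n$, then $R\ge c$ and the zero estimator suffices. Otherwise, form $b$ disjoint blocks of $\lfloor n/b\rfloor$ observations.

Let $\mathsf M(g,g')$ be a median of the block means of $(Y-g(X))^2-(Y-g'(X))^2$. With $\ell(g)=\|g-f_0\|_P^2$, this variable has mean $\ell(g)-\ell(g')$ and variance at most $C\|g-g'\|_P^2$. Apply Chebyshev's inequality in each block, Hoeffding's inequality across blocks, and a union bound. With probability at least $1-1/n$, all pairs satisfy
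$$|\mathsf M(g,g')-\ell(g)+\ell(g')|\le C\|g-g'\|_P\sqrt{b/n}\le\tfrac12\big(\ell(g)+\ell(g')\big)+Cb/n .$$
Let $\hat g$ minimize $\max_{g'}\mathsf M(g,g')$, and let $g^*$ minimize $\ell$ over $\mathcal G$. Then $\mathsf M(\hat g,g^*)\le\max_{g'}\mathsf M(g^*,g')$. On the event above, this gives $\ell(\hat g)\le6\ell(g^*)+Cb/n\le CR$. The complementary event contributes at most $4B^2/n$. ∎

### A.3 Proof of Theorem 2.10

It suffices to prove the lower bound $c\min(1,R_q)$ for each $q$. Suppose that $\mathcal P\subset\mathcal F_q$ has at least two elements and that all distinct $f,g\in\mathcal P$ satisfy
$$\alpha\le\|f-g\|_2^2\le\frac{\sigma^2\log|\mathcal P|}{5n}. \tag{A.6}$$
The Kullback–Leibler divergences are then at most $\frac1{10}\log|\mathcal P|$. Fano's inequality, or Pinsker's when $|\mathcal P|=2$, shows that the minimax risk is at least $c\alpha$.

Fix a smooth function $K$ supported in $(0,1)$, with $\int K=0$ and $\|K\|_\infty=1$. For a tuple $\mathbf u$ with entries in $[m]$, put $K_{\mathbf u}(y)=\prod_tK(my_t-u_t+1)$. A sum of these disjointly supported bumps, with coefficients bounded by $a$, has Hölder constant at most $Cam^\beta$. The same holds after multiplication by boundedly many factors $K(x_j)$ in other variables. Below, $c_3$ is a sufficiently small constant.

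**Dense alternatives.** Let $m=\lceil n^{1/(2\beta+q)}\rceil$ and $a=c_3m^{-\beta}$. Put $s_*=(\psi_q/r_q)^{1/q}$. This equals $r_1^{-1/2}$ for $q=1$ and $(r_q\log n)^{-1/(q+1)}$ for $q\ge2$. Let $s=\min\{d,\max(q,\lfloor s_*\rfloor)\}$. For a vector $\zeta$ of $N=\binom sqm^q$ signs, define
$$f_\zeta(x)=a\sum_{J\subset[s],\,|J|=q}\ \sum_{\mathbf u\in[m]^q}\zeta_{J,\mathbf u}K_{\mathbf u}(x_J).$$
The components have zero marginals and satisfy Assumption 2.3.

For $q=1$ we have $\|f_\zeta\|_\infty\le as\le Cc_3$. For $q\ge2$, fix the cell containing each of the $s$ coordinates. Then $f_\zeta$ is multi-affine in the $s$ bump values, which lie in $[-1,1]$. Apply Hoeffding's inequality with a union bound over the $(2m)^s$ choices of cells and extreme values. At least half of all $\zeta$ satisfy
$$\|f_\zeta\|_\infty\le Ca\sqrt{s^{q+1}\log n}\le Cc_3 .$$
So, in both cases, the symmetric set $\{\zeta:\|f_\zeta\|_\infty\le B\}$ contains at least half of all sign vectors.

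A Hamming ball of radius $N/4$ contains at most a fraction $e^{-N/8}$ of all sign vectors. Our set therefore has an $N/4$-separated subset of size at least $\max(2,e^{N/8}/2)\ge e^{N/16}$. The squared distance between two of the corresponding functions is $4a^2m^{-q}\|K\|_2^{2q}$ times their Hamming distance. This is at most $4c_3^2N/n$ and at least $cs^qr_q$. By (A.6), the minimax risk is at least
$$cs^qr_q\ge c\min(d^qr_q,\psi_q). \tag{A.7}$$

**Switching alternatives.** Suppose that $d\ge C_3n^2$, with $C_3$ large. The following construction is a smooth relative of the decision-tree packings of Eskenazis, Ivanisvili and Streck (2023).

Let $l$ attain the maximum defining $\kappa$. Put $v=q-l\ge1$, so that $\kappa=l(v+1)/2$. Set
$$s=\lceil1/\omega_q\rceil,\qquad m=\lceil s^{(v+1)/(2\beta)}\rceil,\qquad a=c_3s^{-(v+1)/2},\qquad G=sm^l .$$
Then $G\asymp s^{1+\kappa/\beta}$, $G\le Cn$ and $sG\ge n/\log d$.

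By Hoeffding's inequality and a union bound, there are signs $(\zeta_{\mathbf i})_{\mathbf i\in[s]^v}$ such that
$$\Big|\sum_{\mathbf i}\zeta_{\mathbf i}\,\xi^1_{i_1}\cdots\xi^v_{i_v}\Big|\le Cs^{(v+1)/2}\qquad\text{for all }\xi\in[-1,1]^{v\times s}.$$
Reserve $l$ covariates $y=(y_1,\dots,y_l)$, and covariates $z^t_i$ for $2\le t\le v$ and $i\in[s]$. Give each of the $G$ pairs $(\mathbf u,i)\in[m]^l\times[s]$ its own pool of $p=\lceil\sqrt d\rceil\ge16$ further covariates. The condition $d\ge C_3n^2$ leaves room for this.

For a choice $\pi$ of one covariate from each pool, define
$$f_\pi=a\sum_{\mathbf u\in[m]^l}K_{\mathbf u}(y)\sum_{\mathbf i\in[s]^v}\zeta_{\mathbf i}\,K(x_{\pi(\mathbf u,i_1)})\prod_{t=2}^vK(z^t_{i_t}),$$
where empty products equal 1. Different summands involve different sets of $q$ covariates, and $am^\beta\le Cc_3$. At every point at most one $\mathbf u$ is active, so $\|f_\pi\|_\infty\le Cc_3$. Hence $f_\pi\in\mathcal F_q$.

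By orthogonality, if $\pi$ and $\pi'$ differ in $h$ pools, then
$$\|f_\pi-f_{\pi'}\|_2^2=2a^2m^{-l}s^{v-1}\|K\|_2^{2q}\,h=\frac{2c_3^2\|K\|_2^{2q}}s\cdot\frac hG .$$
A Hamming ball of radius $G/2$ contains at most $2^Gp^{G/2}$ choices. So there are at least $p^{G/4}\ge d^{G/8}$ choices at mutual distance at least $G/2$. Since $1/s\le G\log d/n$, condition (A.6) holds with $\alpha=c/s$. The minimax risk is therefore at least
$$c/s\ge c\min(1,\omega_q). \tag{A.8}$$

**Final step.** Suppose first that $d<C_3n^2$. Since $2\beta+\kappa<(q+1)(\beta+q/2)$, we have $\omega_q\le C\psi_q$, and (A.7) gives the lower bound $cR_q$. If $d\ge C_3n^2$, then $d^qr_q\ge1\ge\psi_q$. In this case (A.7) and (A.8) together give $c\min(1,\psi_q+\omega_q)\ge c\min(1,R_q)$. Taking the maximum over $q\le k$ completes the proof. ∎
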